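\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof that 1-subdivisions of transitive tournaments\\ have linear Ramsey number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gir\~ao, Popielarz and Snyder conjectured that $O(k^2)$ vertices force a tournament to contain the $1$-subdivision of the transitive tournament of order $k$. Dragani\'c, Munh\'a Correia, Sudakov and Yuster proved this with $(2+o(1))k^2$ vertices, by a probabilistic argument. We give a one-page deterministic proof, which uses only double counting and a greedy procedure. It also shows that $k^2+O(k\log k)$ vertices suffice, which is within a factor of $2+o(1)$ of the trivial lower bound.
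\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{$1$-subdivision} of a graph arises by placing one new vertex on each edge. For a directed graph, each edge $(u,v)$ becomes a directed path of length two from $u$ to $v$. Subdividing a graph makes it much easier to find. Alon~\cite{alon}, settling a conjecture of Burr and Erd\H{o}s~\cite{BE}, showed that the Ramsey number of a $1$-subdivision is linear in its order. Alon, Krivelevich and Sudakov~\cite{AKS} then proved that any fixed positive edge density forces the $1$-subdivision of a clique of order $\Omega(\sqrt n)$ in an $n$-vertex graph.

The corresponding parameter for an acyclic directed graph $H$ is the \emph{oriented Ramsey number} $\overrightarrow{r}(H)$, the least $n$ for which $H$ is a subgraph of all $n$-vertex tournaments. For the transitive tournament $T_k$ of order $k$ it grows exponentially, by results of Stearns~\cite{stearns} and of Erd\H{o}s and Moser~\cite{EM}. The $1$-subdivision $H_k$ of $T_k$ behaves very differently. Gir\~ao, Popielarz and Snyder~\cite{GPS} proved that $\overrightarrow{r}(H_k)=O(k^2\log^3k)$ and conjectured that $\overrightarrow{r}(H_k)=O(k^2)$. Kim, Lee and Seo~\cite{KLS} obtained $O(k^2\log\log k)$, and Dragani\'c, Munh\'a Correia, Sudakov and Yuster~\cite{DMSY} established the conjecture in the form
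\begin{equation}\label{e:old}
\overrightarrow{r}(H_k)\le (2+o(1))k^2 .
\end{equation}
Theirs is the only proof of the conjecture that we know of. It samples the vertices of $T_k$ at random, controls the poorly connected pairs by second moment estimates along a geometric sequence of scales, controls the paths that pass through the sample by Chernoff's inequality, and deletes some bad vertices before embedding greedily.

We give a proof of \eqref{e:old} that needs none of these probabilistic steps and halves the constant.

\begin{theorem}\label{t:main}
Let $k$ and $n$ be positive integers with $n\ge k^2+8k\ln n$. Then $H_k$ is a subgraph of every $n$-vertex tournament. In particular, $\overrightarrow{r}(H_k)\le k^2+O(k\log k)$.
\end{theorem}

\noindent
For large $k$ the hypothesis holds with $n=k^2+\lceil 17k\ln k\rceil$, which gives the second statement and hence \eqref{e:old}. Since $H_k$ has $\binom{k+1}{2}$ vertices, the theorem determines $\overrightarrow{r}(H_k)$ up to a factor of $2+o(1)$. Section~\ref{sec:prelim} contains the counting argument and the plan of the proof, Section~\ref{sec:proof} the embedding, and Section~\ref{sec:remarks} some comments on the constant. No outside result is used.

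\section{Preliminary results and proof ideas}\label{sec:prelim}

Throughout, $T$ is a tournament on $n$ vertices. We write $u\to v$ if $(u,v)$ is an edge of $T$, and $N^+(v)$ and $N^-(v)$ for the out- and in-neighborhood of $v$. A copy of $H_k$ consists of \emph{base vertices} $v_1,\dots,v_k$ and \emph{subdivision vertices} $w_{i,j}$ for $1\le i<j\le k$, all distinct, such that $v_i\to w_{i,j}\to v_j$.

\begin{definition}
A vertex $w$ \emph{separates} two vertices $u$ and $v$ if $u\to w\to v$ or $v\to w\to u$. For $R\subseteq V(T)$, let $s_R(u,v)$ be the number of vertices of $R$ that separate $u$ and $v$.
\end{definition}

Equivalently, the vertices separating $u$ and $v$ are those of $N^+(u)\,\triangle\,N^+(v)$ other than $u$ and $v$. This symmetric difference was already used in~\cite{GPS}. The first lemma says that few vertices are poorly separated from a given one. The count behind it is standard, and versions of it appear in \cite{GPS,KLS} and in \cite[Lemmas 2.2 and 2.3]{DMSY}.

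\begin{lemma}\label{l:sum}
If $R\subseteq V(T)$ and $a\in V(T)\setminus R$, then $\displaystyle\sum_{x\in R}\frac1{s_R(a,x)+1}\le 4\ln n$.
\end{lemma}

\begin{proof}
Let $X$ be either $R\cap N^+(a)$ or $R\cap N^-(a)$. Of any two vertices of $X$, one separates the other from $a$. Indeed, if $x\to y$, then $a\to x\to y$ in the first case and $x\to y\to a$ in the second. List $X$ as $x_1,\dots,x_p$ with $s_R(a,x_r)$ nondecreasing in $r$. Counting the pairs among $x_1,\dots,x_r$ gives
\[
\binom r2\le \sum_{q=1}^r s_R(a,x_q)\le r\cdot s_R(a,x_r),
\]
so $s_R(a,x_r)+1\ge (r+1)/2$. Each of the two sets $X$ therefore contributes at most $\sum_{r=1}^p\frac2{r+1}\le 2\ln(p+1)\le 2\ln n$ to the sum.
\end{proof}

Averaging now yields a vertex that is well separated from a whole set at once.

\begin{lemma}\label{l:next}
Let $A,R\subseteq V(T)$ be disjoint, with $|A|=m$ and $|R|>8m\ln n$. Then there are $x\in R$ and an ordering $a_1,\dots,a_m$ of $A$ such that $s_R(a_i,x)\ge 2i$ for all $i$.
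\end{lemma}

\begin{proof}
Summing Lemma~\ref{l:sum} over $a\in A$ gives a total of at most $4m\ln n<|R|/2$. Hence some $x\in R$ satisfies $\sum_{a\in A}1/(s_R(a,x)+1)<1/2$. Order $A$ with $s_R(a_i,x)$ nondecreasing in $i$. The first $i$ terms of the sum show that $i/(s_R(a_i,x)+1)<1/2$, that is, $s_R(a_i,x)\ge 2i$.
\end{proof}

The plan is as follows. Lemma~\ref{l:next} lets us add base vertices one at a time and join each new one to all the earlier ones by disjoint paths of length two. As in~\cite{DMSY}, the worst connected pairs are served first. However, the lemma does not control the directions of these paths, so they need not fit a transitive order. The earlier proofs orient pairs according to out-degree. The new idea here is to choose the order last. For each pair we reserve a path in each direction that is still available. If one direction is unavailable, then one out-neighborhood contains the other on the set of unused vertices, and this containment persists as that set shrinks. A lexicographic order of the out-neighborhoods will respect all of these containments simultaneously.

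\section{Greedy embedding of $H_k$}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We select vertices of $T$ one after another, and call a vertex \emph{free} as long as it has not been selected. To \emph{process} a pair $\{u,v\}$ of selected vertices means to do both of the following:
\begin{itemize}
\item select one free vertex $w$ with $u\to w\to v$, if there is one;
\item select one free vertex $w'$ with $v\to w'\to u$, if there is one.
\end{itemize}
No vertex qualifies for both steps, so they do not interfere with each other.

\medskip
\textbf{Choosing the base vertices.} We select $k$ base vertices and process each pair of them once, in such a way that
\begin{equation}\label{e:free}
\text{when the processing of a pair begins, some free vertex separates it.}
\end{equation}
Suppose that a set $A$ of $m$ base vertices has been selected, where $0\le m<k$, and that its pairs have been processed. At most $m+2\binom m2=m^2<k^2$ vertices have been selected, so the set $R$ of free vertices satisfies $|R|>n-k^2\ge 8m\ln n$. Take $x$ and $a_1,\dots,a_m$ from Lemma~\ref{l:next}. Select $x$ as the next base vertex, and process $\{a_1,x\},\dots,\{a_m,x\}$ in this order. When we reach $\{a_i,x\}$, at most $1+2(i-1)$ vertices of $R$ have been selected, while at least $2i$ vertices of $R$ separate this pair. Thus \eqref{e:free} holds.

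\medskip
\textbf{Ordering the base vertices.} List $V(T)$ as $z_1,\dots,z_n$, starting with the selected vertices in their order of selection. At every moment of the procedure, the free vertices formed a final segment of this list. Put
\[
f(v)=\sum_{r\,:\,v\to z_r}2^r,
\]
and name the base vertices $v_1,\dots,v_k$ so that $f(v_1)\ge\dots\ge f(v_k)$.

Fix $i<j$, and consider the moment when the processing of $\{v_i,v_j\}$ began. By \eqref{e:free}, the set $N^+(v_i)\,\triangle\,N^+(v_j)$ contained a free vertex. Hence its last vertex $z_r$ in the list was free as well, and in particular $z_r\ne v_j$. Since $2^r>\sum_{q=1}^{r-1}2^q$ and $f(v_i)\ge f(v_j)$, we have $z_r\in N^+(v_i)\setminus N^+(v_j)$, and so $v_i\to z_r\to v_j$. This direction was therefore available, and processing the pair selected some vertex $w_{i,j}$ with $v_i\to w_{i,j}\to v_j$.

No vertex is selected twice, so the vertices $v_i$ and $w_{i,j}$ are all distinct and form a copy of $H_k$.
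\end{proof}

\section{Concluding remarks}\label{sec:remarks}

It is observed in~\cite{DMSY} that the embedding strategy used there cannot go below about $2k^2$ vertices. That strategy needs some pair to be joined by $\binom k2$ paths of length two, whereas doubly regular tournaments offer only about $n/4$. Our argument avoids this obstacle because it counts separating vertices among the free ones, afresh for each new base vertex, and so never asks for more than $2k$ of them.

The remaining factor of $2$ has a single source: we may reserve two vertices for a pair, and only one of them appears in the final copy of $H_k$. We do not know how to avoid this waste, and our argument does not settle the question from~\cite{DMSY} of whether $\overrightarrow{r}(H_k)=(1/2+o(1))k^2$.

\end{document}
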